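\documentclass[a4paper,12pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\VP}{\mathcal{P}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}

\begin{document}

\title{Minimal volume product of convex bodies with the rotational symmetries of regular polytopes in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
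\maketitle

\begin{abstract}
Let a convex body in $\R^n$ be invariant under the rotation group of a regular polytope $P$ of any dimension $2\le d\le n$.
We prove that its volume product does not increase when the sections parallel to $P$ are replaced by dilations of $P$ of the same volume.
Together with the recent solutions of Mahler's conjectures, this yields sharp lower bounds, with all minimizers, which extend a three dimensional theorem of Iriyeh and Shibata to every dimension and codimension.
The proof rests on a new isoperimetric inequality whose extremal bodies are simplices.
\end{abstract}

\section{Introduction and main results}

\subsection{Mahler's problem with symmetries}

We write $\K^n$ for the class of convex bodies (compact convex sets with interior points) in $\R^n$, $|K|$ for the volume of $K$, and $o$ for the origin.
If $o\in\interior K$, the polar body is $K^\circ=\{y;\ x\cdot y\le1\text{ for all }x\in K\}$.
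The {\it volume product} of $K\in\K^n$ is
\begin{equation*}
\VP(K):=\min_{z\in\interior K}|K|\,|(K-z)^\circ|.
\end{equation*}
The minimizing point, the {\it Santal\'o point}, is unique, and so it is fixed by every symmetry of $K$.
Mahler's conjectures predict that $\VP$ is minimized by the regular simplex $\triangle^n$ among all convex bodies, and by the cube $\square^n=[-1,1]^n$ among centrally symmetric ones.

For a subgroup $G\subset O(n)$, let $\K^n(G)$ be the class of $G$-invariant convex bodies.
Iriyeh and Shibata \cite{IS2} placed both conjectures in the following framework.

\begin{problem}
For a finite subgroup $G\subset O(n)$, find the minimum of $\VP$ on $\K^n(G)$ and the bodies which attain it.
\end{problem}

For $A\subset\R^d$ we put $O(A):=\{g\in O(d);\ gA=A\}$ and $SO(A):=O(A)\cap SO(d)$.
Regular polytopes are always centered at $o$, and a {\it dilation} of $A$ is a set $cA$ with $c>0$.

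\subsection{Known results}

Saint-Raymond \cite{SR} settled the case of unconditional bodies, and the minimizers were found by Meyer \cite{Me} and Reisner \cite{Re}.
For the groups of regular polytopes the following is known.

\begin{theorem}
\label{thm:known}
Let $P\subset\R^d$ be a $d$-dimensional regular polytope.
\begin{enumerate}[\upshape (i)]
\item \textup{(\cite{BF})} The minimizers of $\VP$ on $\K^d(O(P))$ are the dilations of $P$ and $P^\circ$.
\item \textup{(\cite{BMMR})} If $P$ is an $\ell$-gon, the minimizers on $\K^2(SO(P))$ are the regular $\ell$-gons centered at $o$.
\end{enumerate}
\end{theorem}

Barthe and Fradelizi \cite{BF} also showed that $P_1\times\dots\times P_r$ is a minimizer for $O(P_1)\times\dots\times O(P_r)$.
Our starting point is the main theorem of \cite{IS2}.
In it, $T$, $O$, $I$ are the rotation groups of the regular tetrahedron, octahedron and icosahedron.
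The groups $C_{\ell h}$ and $D_\ell$ are generated by the rotation of order $\ell$ about the third axis together with $\operatorname{diag}(1,1,-1)$ and $\operatorname{diag}(1,-1,-1)$, respectively.

\begin{theorem}[{\cite[Theorem 1.5]{IS2}}]
\label{thm:IS}
\begin{enumerate}[\upshape (i)]
\item For $G=T,O,I$, the minimizers of $\VP$ on $\K^3(G)$ are the dilations of the corresponding regular polyhedron and of its polar.
\item For $G=C_{\ell h},D_\ell$ with $\ell\ge3$, they are the $G$-invariant right prisms over regular $\ell$-gons and their polars.
\end{enumerate}
\end{theorem}

Iriyeh and Shibata later proved the sharp bounds for $SO(\triangle^n)$ and $SO(\square^n)$ in $\R^n$ \cite{IS3}, and for two groups of order four in $\R^3$ \cite{IS4}.
Mahler's conjectures themselves were proved for $n=3$ in \cite{IS1} (symmetric case) and \cite{CLXX} (general case).
Solutions in all dimensions appeared in two recent preprints.

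To state them, consider convex sets which span linearly independent subspaces and contain $o$ in their relative interiors.
A {\it Hanner sum} of these sets is a set built from them by the operations $A+B$ and $\conv(A\cup B)$, each set being used once.
A {\it Hanner polytope} in $\R^n$ is a Hanner sum of $n$ segments centered at $o$.

\begin{theorem}[\cite{OA1,OA2}]
\label{thm:Mahler}
\begin{enumerate}[\upshape (i)]
\item Every $K\in\K^n$ satisfies $\VP(K)\ge\VP(\triangle^n)=(n+1)^{n+1}/(n!)^2$, with equality exactly for simplices.
\item If $K=-K$, then $\VP(K)\ge\VP(\square^n)=4^n/n!$, with equality exactly for Hanner polytopes.
\end{enumerate}
\end{theorem}

\subsection{Main results}

Let $P\subset\R^d$ be a $d$-dimensional regular polytope, and let $G=SO(P)$ act on $\R^d\times\R^m$ through the first factor.
For $K\in\K^{d+m}(G)$ we put
\begin{equation*}
K_z:=\{x\in\R^d;\ (x,z)\in K\},\qquad \Omega:=\{z\in\R^m;\ K_z\ne\emptyset\}.
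\end{equation*}
Given $Q\in\K^d(G)$, we replace every section by a multiple of $Q$ of equal volume:
\begin{equation*}
\sigma_QK:=\bigl\{(x,z);\ z\in\Omega,\ x\in(|K_z|/|Q|)^{1/d}\,Q\bigr\}.
\end{equation*}
This is a convex body by the Brunn--Minkowski inequality.
When $Q$ is a ball it is the Schwarz symmetral, whose volume product is at least that of $K$ (see \cite{MP,MR2}).
Our main theorem says that the choice $Q=P$ reverses this inequality.

\begin{theorem}
\label{thm:main}
Let $P$ be a regular polytope of dimension $d\ge2$, and let $m\ge0$.
Every $K\in\K^{d+m}(SO(P))$ satisfies
\begin{equation*}
\VP(K)\ge\VP(\sigma_PK).
\end{equation*}
For $d\ge3$, equality holds if and only if $K=\sigma_PK$ or $K=\sigma_{P^\circ}K$.
\end{theorem}

Theorem \ref{thm:IS} (i) is the case $d=3$, $m=0$.
Since nothing is assumed about the variable $z$, the symmetrization can be iterated and combined with Theorem \ref{thm:Mahler}.
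We say that a body is {\it of type $P$} if it is a dilation of $P$ or $P^\circ$ when $d\ge3$, and a rotated dilation of $P$ when $d=2$.

\begin{theorem}
\label{thm:sharp}
Let $P_1,\dots,P_r$ be regular polytopes of dimensions $d_1,\dots,d_r\ge2$.
Let $\Gamma=SO(P_1)\times\dots\times SO(P_r)$ act on $\R^n=\R^{d_1}\oplus\dots\oplus\R^{d_r}\oplus\R^m$, trivially on $\R^m$, and let $K\in\K^n(\Gamma)$.
\begin{enumerate}[\upshape (i)]
\item If $m\ge r-1$, then
\begin{equation*}
\VP(K)\ge\VP(\triangle^n)\prod_{i=1}^r\frac{\VP(P_i)}{\VP(\triangle^{d_i})}.
\end{equation*}
Equality holds if and only if
\begin{equation}
\label{eq:join}
K=\conv\bigl((Q_1+z_1)\cup\dots\cup(Q_r+z_r)\cup\{z_{r+1},\dots,z_{m+1}\}\bigr),
\end{equation}
where $Q_i\subset\R^{d_i}$ is of type $P_i$ and $z_1,\dots,z_{m+1}\in\R^m$ are affinely independent.
\item Let $m\ge0$ be arbitrary, and assume that $K$ is also invariant under some map $(g_1,\dots,g_r,-\id)$ with $g_i\in O(d_i)$. Then
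\begin{equation*}
\VP(K)\ge\VP(P_1\times\dots\times P_r\times\square^m)=\frac{4^m}{n!}\prod_{i=1}^r d_i!\,\VP(P_i).
\end{equation*}
Equality holds if and only if $K$ is a Hanner sum of bodies $Q_i\subset\R^{d_i}$ of type $P_i$ and of $m$ segments in $\R^m$ centered at $o$.
\end{enumerate}
\end{theorem}

For $r=1$, part (i) solves the Problem for $SO(P)\subset O(n)$ for every regular polytope $P$ and every $n\ge\dim P$. The minimizers are iterated pyramids over bodies of type $P$.
Part (ii) covers all centrally symmetric $\Gamma$-invariant bodies, and its extra hypothesis is void for $m=0$.
Its case $r=m=1$, $d_1=2$ contains Theorem \ref{thm:IS} (ii).

For the groups $G$ of Theorem \ref{thm:IS}, acting on $\R^3\times\R^{n-3}$ with $n\ge4$, we obtain the following minima.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|}\hline
$G$ & $\min\VP/\VP(\triangle^n)$ for $G\times\{\id\}$ & $\min\VP/\VP(\square^n)$ for $G\times\{\pm\id\}$\\ \hline\hline
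$T$ & $1$ & $2/3$\\ \hline
$O$ & $3/2$ & $1$\\ \hline
$I$ & $\frac{15}{4}(5-2\sqrt5)$ & $\frac52(5-2\sqrt5)$\\ \hline
$C_{\ell h},\ D_\ell$ & $\frac{4}{27}\ell^2\sin^2(\pi/\ell)$ & $\frac18\ell^2\sin^2(\pi/\ell)$\\ \hline
\end{tabular}
\end{center}
The first value in the last row is attained by the convex hull of a $G$-invariant regular $\ell$-gon and the points $e_4\pm e_3,e_5,\dots,e_n$.

Theorem \ref{thm:main} comes from an inequality which strengthens Theorem \ref{thm:IS} (i) already in $\R^3$.
For $K\in\K^d(G)$ with surface area measure $S_K$, we define its {\it orbit body} as the Minkowski integral
\begin{equation*}
K^\bullet:=\frac1{d|K|}\int_{S^{d-1}}\conv(Gu)\,dS_K(u).
\end{equation*}
It is contained in $K^\circ$, in general strictly.

\begin{theorem}
\label{thm:orbit}
Let $P$ be a regular polytope of dimension $d\ge2$ and $G=SO(P)$. Every $K\in\K^d(G)$ satisfies
\begin{equation*}
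|K|\,|K^\circ|\ge|K|\,|K^\bullet|\ge\VP(P).
\end{equation*}
For $d=2$ the second inequality is an identity.
For $d\ge3$ it is an equality if and only if $K$ is a dilation of $P$ or $P^\circ$.
\end{theorem}

\begin{remark}
(i) Theorems \ref{thm:main} and \ref{thm:orbit} do not depend on Theorem \ref{thm:Mahler}.
Theorem \ref{thm:sharp} does, and it implies Mahler's inequalities in turn when applied to joins and products.
In two cases older results suffice, including for the equality conditions.
In part (ii) with $m\le1$, Theorem \ref{thm:Mahler} is applied only to unconditional bodies, for which it is due to \cite{SR,Me,Re}.
In part (i) with $r=m=1$, it is applied only to bodies whose parallel hyperplane sections are homothetic simplices with collinear centroids, for which it is due to \cite{MR1}.

(ii) For $1\le m\le r-2$, which requires at least three factors, the inequality in part (i) remains true but is strict.
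We do not determine the minimum on $\K^n(\Gamma)$ in that range.
\end{remark}

\subsection{Method of the proof and organization of this paper}

The proofs in \cite{Me,BF,IS2} produce a test point of $K^\circ$ from the vector area of a piece of $\partial K$.
The orbit body collects such test points: it contains those of all fundamental domains of $G$ in $\partial K$.
For $G=\{\pm\id\}$ it would be a multiple of the projection body, so Theorem \ref{thm:orbit} is an analogue of Petty's problem on the volume of projection bodies (see \cite{Sc}).

We compare $K^\circ$ and $(\sigma_PK)^\circ$ section by section, as is done in the symmetrization proofs of the Blaschke--Santal\'o inequality \cite{SR,MP}.
A section of $K^\circ$ need not contain the polar of any section of $K$.
It does contain the orbit body of a suitably rescaled section of maximal volume, and this is why Theorem \ref{thm:orbit} is needed.

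Section \ref{sec:simplex} proves an isoperimetric inequality in which no group appears.
In Section \ref{sec:orbit} we apply it in a chamber of $O(P)$ to estimate $|K^\bullet|$.
Section \ref{sec:ineq} contains the proofs of the inequalities in Theorems \ref{thm:main} and \ref{thm:sharp}.
The equality conditions of the three theorems are treated in Section \ref{sec:eq}.

\section{An inequality for coordinate simplices}
\label{sec:simplex}

\subsection{Mixed volumes and Minkowski integrals}

We refer to \cite{Sc} for the facts in this subsection.
Let $h_B$ denote the support function of a compact convex set $B\subset\R^d$. For $A\in\K^d$ put
\begin{equation*}
V(A,B):=\frac1d\int_{S^{d-1}}h_B\,dS_A.
\end{equation*}
Then $V(A,A)=|A|$, and
\begin{equation}
\label{eq:deriv}
\frac{d}{dt}\Big|_{t=0+}|(1-t)A+tB|=d\,\bigl(V(A,B)-|A|\bigr).
\end{equation}
Minkowski's inequality states that $V(A,B)^d\ge|A|^{d-1}|B|$. For convex bodies, equality holds only if $A$ and $B$ are homothetic.

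Let $(B_\tau)$ be a bounded measurable family of compact convex sets and $\mu$ a finite measure.
The {\it Minkowski integral} $\int B_\tau\,d\mu$ is the compact convex set with support function $\int h_{B_\tau}\,d\mu$.
The Brunn--Minkowski inequality takes the form
\begin{equation}
\label{eq:BM}
\Bigl|\int B_\tau\,d\mu\Bigr|^{1/d}\ge\int|B_\tau|^{1/d}\,d\mu.
\end{equation}

\subsection{A one dimensional estimate}

\begin{lemma}
\label{lem:1d}
Let $p\ge1$ be an integer and let $U\ge0$ be continuous and concave on $[0,M]$. Then
\begin{equation*}
\int_0^MU(y)^p\,dy\ge\frac{(p+1)^{p-1}}{p^p}\Bigl(\int_0^MU(y)\,d(y^{1/p})\Bigr)^p.
\end{equation*}
If $p\ge2$ and equality holds, then $U$ is a multiple of $M-y$.
\end{lemma}

\begin{proof}
The case $p=1$ is an identity. Let $p\ge2$ and, after scaling, $M=1$. The functions
\begin{equation*}
\varphi(y):=p(1-y)^{p-1},\qquad\psi(y):=\frac1p\,y^{1/p-1}
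\end{equation*}
are probability densities on $(0,1)$ with the same mean $1/(p+1)$.
The function $\log(\varphi/\psi)$ is strictly concave and tends to $-\infty$ at both ends.
Hence $\varphi>\psi$ exactly on an interval $(y_1,y_2)$ with $0<y_1<y_2<1$.
Let $l$ be the affine function which agrees with $U$ at $y_1$ and $y_2$.
By concavity $(U-l)(\varphi-\psi)\ge0$, while $\int l(\varphi-\psi)=0$.
Together with H\"older's inequality this gives
\begin{equation*}
\int_0^1U\psi\le\int_0^1U\varphi\le p\Bigl(\int_0^1U^p\Bigr)^{1/p}(p+1)^{-(p-1)/p},
\end{equation*}
which is the claim.
Equality in H\"older's inequality forces $U$ to be a multiple of $1-y$.
\end{proof}

\subsection{The main estimate}

Let $A\in\K^d$, $d\ge1$, and let $\nu=(\nu_1,\dots,\nu_d)$ be its outer unit normal, which is defined almost everywhere on $\partial A$.
Writing $s^+=\max\{s,0\}$, we put
\begin{equation*}
ZA:=\int_{\partial A}\conv\{o,\nu_1^+e_1,\dots,\nu_d^+e_d\}\,d\Ha^{d-1}.
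\end{equation*}
For example,
\begin{equation}
\label{eq:Zsimplex}
ZA=d|A|\conv\{o,e_1/t_1,\dots,e_d/t_d\}\quad\text{if }A=\conv\{o,t_1e_1,\dots,t_de_d\},\ t_k>0.
\end{equation}
These simplices give equality in the next proposition.
We call $A\subset[0,\infty)^d$ a {\it down-set} if $x\in A$ and $0\le x'_k\le x_k$ for all $k$ imply $x'\in A$.

\begin{proposition}
\label{prop:Z}
Every $A\in\K^d$ satisfies
\begin{equation*}
|ZA|\ge c_d\,|A|^{d-1},\qquad c_d:=\frac{d^d}{(d!)^2}.
\end{equation*}
If $d\ge3$, $A$ is a down-set and equality holds, then $A=\conv\{o,t_1e_1,\dots,t_de_d\}$ for some $t_k>0$.
\end{proposition}

\begin{proof}
For $d=1$ we have $ZA=[0,1]$. Let $d\ge2$ and assume the inequality in dimension $p:=d-1$.
Let $[a,b]$ be the projection of $A$ to the last axis, and put
\begin{equation*}
A_t:=\{x'\in\R^p;\ (x',t)\in A\},\qquad f(t):=|A_t|^{1/p},\qquad M:=\max f^p.
\end{equation*}
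The function $f$ is concave and continuous on $[a,b]$. For $0\le y\le M$ let
\begin{equation*}
[a_y,b_y]:=\{t\in[a,b];\ |A_t|\ge y\},\quad
J_y:=\int_{a_y}^{b_y}ZA_t\,dt\subset\R^p,\quad
U(y):=\int_{a_y}^{b_y}f^{p-1}\,dt.
\end{equation*}

We first show that
\begin{equation}
\label{eq:slice}
J_y\times\{y\}\subset ZA.
\end{equation}
For $\xi=(\xi',\xi_d)\in\R^p\times\R$ we have
\begin{equation*}
h_{ZA}(\xi)=\int_{\partial A}\max\{0,\nu_1^+\xi_1,\dots,\nu_d^+\xi_d\}\,d\Ha^{d-1}.
\end{equation*}
On $\Sigma:=\partial A\cap\{a_y<x_d<b_y\}$ we omit the last entry of the maximum.
There $\nu':=(\nu_1,\dots,\nu_p)$ is a nonzero outer normal of the section $A_{x_d}$, and $|\nu'|$ is the length of the tangential gradient of $x_d$.
By the coarea formula, $\Sigma$ contributes at least $\int_{a_y}^{b_y}h_{ZA_t}(\xi')\,dt=h_{J_y}(\xi')$.
On $\Sigma':=\partial A\cap\{x_d\ge b_y\}$ we bound the maximum from below by $\nu_d^+\xi_d^+$.
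The set $\Sigma'$ contains the part of the upper boundary of $A$ lying over $A_{b_y}$, so that $\int_{\Sigma'}\nu_d^+\,d\Ha^{d-1}\ge|A_{b_y}|\ge y$.
Thus $h_{ZA}(\xi)\ge h_{J_y}(\xi')+y\xi_d$, which proves \eqref{eq:slice}.

By \eqref{eq:BM} and the induction hypothesis, $|J_y|\ge c_pU(y)^p$. Hence
\begin{equation}
\label{eq:ZU}
|ZA|\ge c_p\int_0^MU(y)^p\,dy.
\end{equation}

Next we check that $U$ is concave.
Let $\lambda(s)$ be the length of $\{f\ge s\}$ for $0\le s\le M^{1/p}$.
These are the lengths of parallel chords of the convex region under the graph of $f$, so $\lambda$ is concave and continuous.
Fubini's theorem gives
\begin{equation}
\label{eq:Ulambda}
U(s^p)=s^{p-1}\lambda(s)+\int_s^{M^{1/p}}\lambda(\tau)\,d(\tau^{p-1}).
\end{equation}
Therefore $U$ is continuous on $[0,M]$ and locally Lipschitz on $(0,M)$, and $U'(y)=\lambda'(y^{1/p})/p$ almost everywhere.
This derivative is nonincreasing, so $U$ is concave.

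By Fubini's theorem again,
\begin{equation*}
\int_0^MU(y)\,d(y^{1/p})=\int_a^bf^p\,dt=|A|.
\end{equation*}
Now \eqref{eq:ZU} and Lemma \ref{lem:1d} yield $|ZA|\ge c_p(p+1)^{p-1}p^{-p}|A|^p=c_d|A|^{d-1}$.

Finally, let $d\ge3$ and let $A$ be a down-set for which equality holds.
Then $a=0$, $f$ is nonincreasing, and $be_d\in A$.
By Lemma \ref{lem:1d}, $U$ is a multiple of $M-y$.
By \eqref{eq:Ulambda}, $\lambda$ is then affine and vanishes at $M^{1/p}$, that is, $f(t)=f(0)(1-t/b)$.
So $A$ has the same volume as the cone with base $A_0\times\{0\}$ and apex $be_d$, and it coincides with this cone.
In particular $be_d$ is the only extreme point of $A$ with $x_d\ne0$.
As $Z$ commutes with permutations of the coordinates, the same holds for each coordinate, and $A$ is a simplex of the stated form.
\end{proof}

\section{The estimate for orbit bodies}
\label{sec:orbit}

Throughout this section, $P\subset\R^d$ is a regular polytope of dimension $d\ge2$, and
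\begin{equation*}
W:=O(P),\qquad G:=SO(P),\qquad N:=\#W.
\end{equation*}

\subsection{Chambers of a regular polytope}

We recall some standard facts (see \cite{Cox,Hum}).
Choose a flag of faces of $P$, and write the centroid of its $(k-1)$-dimensional face as $\rho_k\omega_k$, with $|\omega_k|=1$ and $\rho_1>\dots>\rho_d>0$.
The group $W$ is generated by the reflections $s_k$ in the hyperplanes $\Span\{\omega_j;\ j\ne k\}$.
The $N$ images of the cone $C:=\pos(\omega_1,\dots,\omega_d)$ under $W$ tile $\R^d$.
The subgroup $G$ has index two and fixes no nonzero vector. Moreover,
\begin{equation}
\label{eq:dominant}
x\cdot y=\max_{g\in W}x\cdot gy\ge0\qquad(x,y\in C).
\end{equation}
The barycentric subdivisions of $P$ and $P^\circ$ give
\begin{equation*}
P\cap C=\conv\{o,\rho_1\omega_1,\dots,\rho_d\omega_d\},\qquad
P^\circ\cap C=\conv\{o,\omega_1/\rho_1,\dots,\omega_d/\rho_d\}.
\end{equation*}
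Let $\Phi$ be the linear map with $\Phi e_k=\omega_k$, and put $\delta:=|\det\Phi|$. It follows that
\begin{equation}
\label{eq:PP}
\VP(P)=\VP(P^\circ)=\Bigl(\frac{N\delta}{d!}\Bigr)^2.
\end{equation}

\begin{lemma}
\label{lem:axes}
Let $d\ge3$, and put $\eta_k(u):=\max_{g\in W}gu\cdot\omega_k\ge0$ for $u\in\R^d$.
Then $\conv(Gu)$ contains $o$ and the points $\eta_k(u)\,g\omega_k$ for all $k$ and all $g\in W$.
\end{lemma}

\begin{proof}
The average of $Gu$ is $o$.
Since $\omega_k$ is fixed by a reflection, $G\omega_k=W\omega_k$.
So it suffices to treat $g=\id$, and there is $u'\in Gu$ with $u'\cdot\omega_k=\eta_k(u)$.
The stabilizer of $\omega_k$ in $G$ contains $s_is_j$ for all distinct $i,j\ne k$, and the fixed space of $s_is_j$ is the intersection of the two mirrors.
As $d\ge3$, the fixed space of the stabilizer is therefore $\R\omega_k$.
Averaging $u'$ over the stabilizer gives its orthogonal projection to this line, which is $\eta_k(u)\omega_k$.
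\end{proof}

Let $K\in\K^d(G)$. Since $h_{\conv(Gu)}(x)=h_{\conv(Gx)}(u)$, the orbit body has the support function
\begin{equation}
\label{eq:hbullet}
h_{K^\bullet}(x)=\frac{V(K,\conv(Gx))}{|K|}.
\end{equation}
For $x\in K$ this is at most $1$, and hence $K^\bullet\subset K^\circ$.
We now prove the second inequality of Theorem \ref{thm:orbit}.

\subsection{The case $d=2$}

Let $P$ be an $\ell$-gon and let $R$ be the rotation through $\pi/\ell$.
For a unit vector $x$, the polygon $\conv(Gx)$ has $\ell$ edges of length $2\sin(\pi/\ell)$, with outer normals $gRx$, $g\in G$.
The mixed area is symmetric in its two arguments, so
\begin{equation*}
V(K,\conv(Gx))=\ell\sin(\pi/\ell)\,h_K(Rx).
\end{equation*}
By \eqref{eq:hbullet}, $K^\bullet=\ell\sin(\pi/\ell)|K|^{-1}R^{-1}K$.
Thus $|K|\,|K^\bullet|=\ell^2\sin^2(\pi/\ell)$, which equals $\VP(P)$ by \eqref{eq:PP}.

\subsection{The case $d\ge3$}
\label{sec:d3}

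The measure $(S_K+S_{s_1K})/2$ is $W$-invariant.
By Minkowski's existence and uniqueness theorem, it is the surface area measure of a unique convex body $\tilde K$ with centroid $o$, and $\tilde K$ is $W$-invariant.
As in the Kneser--S\"uss inequality,
\begin{equation*}
|\tilde K|=V(\tilde K,\tilde K)=V(K,\tilde K)\ge|K|^{(d-1)/d}|\tilde K|^{1/d}.
\end{equation*}
Since $K$ also has centroid $o$, we get
\begin{equation}
\label{eq:KS}
|\tilde K|\ge|K|,\quad\text{with equality only if }K=\tilde K.
\end{equation}

Put $\Delta(u):=\conv\{o,\eta_1(u)\omega_1,\dots,\eta_d(u)\omega_d\}\subset C$.
Because $\Delta(gu)=\Delta(u)$ for $g\in W$, we have
\begin{equation}
\label{eq:Delta}
\int\Delta(u)\,dS_K(u)=\int\Delta(u)\,dS_{\tilde K}(u)=N\int_{\partial\tilde K\cap\interior C}\Delta(\nu)\,d\Ha^{d-1},
\end{equation}
where $\nu$ is the outer unit normal of $\tilde K$.

Let $A:=\Phi^{-1}(\tilde K\cap C)$, so that $|A|=|\tilde K|/(N\delta)$.
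The parts of $\partial A$ in the coordinate hyperplanes have normals $-e_k$ and contribute nothing to $ZA$.
The rest of $\partial A$ is the image of $\partial\tilde K\cap\interior C$.
Under $\Phi^{-1}$, the vector area element $\nu\,d\Ha^{d-1}$ becomes $\delta^{-1}\,{}^t\Phi\,\nu\,d\Ha^{d-1}$, and the $k$-th coordinate of ${}^t\Phi\,\nu$ is $\nu\cdot\omega_k$. Therefore
\begin{equation*}
\delta\,\Phi(ZA)=\int_{\partial\tilde K\cap\interior C}\conv\{o,(\nu\cdot\omega_1)^+\omega_1,\dots,(\nu\cdot\omega_d)^+\omega_d\}\,d\Ha^{d-1}.
\end{equation*}
As $(\nu\cdot\omega_k)^+\le\eta_k(\nu)$, comparison with \eqref{eq:Delta} shows that
\begin{equation*}
Y:=\frac{N\delta}{d|K|}\,\Phi(ZA)\subset\frac1{d|K|}\int\Delta(u)\,dS_K(u).
\end{equation*}
By Lemma \ref{lem:axes}, $g\Delta(u)\subset\conv(Gu)$ for every $g\in W$. Hence
\begin{equation}
\label{eq:gY}
gY\subset K^\bullet\cap gC\qquad(g\in W).
\end{equation}
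From Proposition \ref{prop:Z}, \eqref{eq:PP} and \eqref{eq:KS} we conclude that
\begin{equation}
\label{eq:chain}
\begin{aligned}
|K^\bullet|\ge N|Y|
&\ge N\Bigl(\frac{N\delta}{d|K|}\Bigr)^d\delta\,\frac{d^d}{(d!)^2}\Bigl(\frac{|\tilde K|}{N\delta}\Bigr)^{d-1}\\
&=\VP(P)\,\frac{|\tilde K|^{d-1}}{|K|^d}\ge\frac{\VP(P)}{|K|}.
\end{aligned}
\end{equation}
This proves the inequalities of Theorem \ref{thm:orbit}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}: inequalities}
\label{sec:ineq}

\subsection{Sections of the polar body}

Let $G=SO(P)$ and $K\in\K^{d+m}(G)$ with $o\in\interior K$.
Averaging over $G$ shows that every nonempty section $K_z$ contains $o$.
So $\Omega$ is both the projection of $K$ to $\R^m$ and its intersection with $\R^m$, and the projection of $K^\circ$ is $\Omega^\circ$.
For $w\in\interior\Omega^\circ$ we have $1-z\cdot w>0$ on $\Omega$, and
\begin{equation}
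\label{eq:polarsection}
(K^\circ)_w=\{y\in\R^d;\ h_{K_z}(y)\le1-z\cdot w\text{ for all }z\in\Omega\}.
\end{equation}
Put
\begin{equation*}
\kappa(w):=\max_{z\in\Omega}\frac{|K_z|}{(1-z\cdot w)^d}.
\end{equation*}
The maximum exists because $|K_z|$ is upper semicontinuous in $z$.
Applied to $\sigma_QK$, formula \eqref{eq:polarsection} shows that $((\sigma_QK)^\circ)_w$ is a dilation of $Q^\circ$ with
\begin{equation}
\label{eq:model}
|((\sigma_QK)^\circ)_w|=\frac{\VP(Q)}{\kappa(w)}\qquad(Q\in\K^d(G)).
\end{equation}

\begin{proposition}
\label{prop:section}
For every $w\in\interior\Omega^\circ$ there is $L\in\K^d(G)$ with $|L|=\kappa(w)$ and $L^\bullet\subset(K^\circ)_w$. Consequently
\begin{equation}
\label{eq:section}
|(K^\circ)_w|\ge\frac{\VP(P)}{\kappa(w)}=|((\sigma_PK)^\circ)_w|.
\end{equation}
\end{proposition}

\begin{proof}
Put $L_z:=K_z/(1-z\cdot w)$, and let $L=L_{z_0}$ have the maximal volume $\kappa(w)$.
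For $z\in\Omega$ and $t\in[0,1]$ let
\begin{equation*}
\alpha:=\frac{1-t}{1-z_0\cdot w},\qquad\beta:=\frac t{1-z\cdot w},\qquad z':=\frac{\alpha z_0+\beta z}{\alpha+\beta}.
\end{equation*}
Then $1-z'\cdot w=1/(\alpha+\beta)$, and the convexity of $K$ gives
\begin{equation*}
(1-t)L+tL_z=\alpha K_{z_0}+\beta K_z\subset(\alpha+\beta)K_{z'}=L_{z'}.
\end{equation*}
Thus $|(1-t)L+tL_z|\le|L|$, and \eqref{eq:deriv} yields $V(L,L_z)\le|L|$.
If $x\in L_z$, then $\conv(Gx)\subset L_z$, so $h_{L^\bullet}(x)\le1$ by \eqref{eq:hbullet}.
In view of \eqref{eq:polarsection}, this means that $L^\bullet\subset(K^\circ)_w$.
Now \eqref{eq:section} follows from $|L|\,|L^\bullet|\ge\VP(P)$ and \eqref{eq:model}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main}]
For $m=0$ it is contained in Theorem \ref{thm:orbit}. Let $m\ge1$.
The Santal\'o point of $K$ is fixed by $G$, so it lies in $\{o\}\times\interior\Omega$.
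Translations along $\R^m$ commute with $\sigma_P$, and we may assume that this point is $o$.
Integrating \eqref{eq:section} over $w$, we obtain
\begin{equation}
\label{eq:mainchain}
\VP(K)=|K|\,|K^\circ|\ge|\sigma_PK|\,|(\sigma_PK)^\circ|\ge\VP(\sigma_PK).
\end{equation}
\end{proof}

In the same way, integrating \eqref{eq:model} and minimizing over translations along $\R^m$ gives
\begin{equation}
\label{eq:ratio}
\frac{\VP(\sigma_QK)}{\VP(Q)}=\frac{\VP(\sigma_PK)}{\VP(P)}\qquad(Q\in\K^d(G)).
\end{equation}

\begin{remark}
Among the irreducible finite reflection groups $W$, only those of regular polytopes satisfy $\kappa(w)\,|(K^\circ)_w|\ge\min_{\K^d(W)}\VP$ for all $W$-invariant $K$.

Indeed, suppose that a minimizer $Q$ has extreme points in two different orbits.
Removing a small neighborhood of either orbit and taking convex hulls, we write $Q=\conv(Q_0\cup Q_1)$ with invariant bodies $Q_0,Q_1\subsetneq Q$.
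For $K=\conv((Q_0\times\{-1\})\cup(Q_1\times\{1\}))$ we have $(K^\circ)_0=Q^\circ$ and $\kappa(0)<|Q|$, so the estimate fails.
Since $Q^\circ$ is a minimizer too, the estimate forces $W$ to be transitive on both the vertices and the facets of $Q$.

This is impossible for the remaining types $\mathrm D_d$ $(d\ge4)$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$.
Their Coxeter diagrams have three end nodes $k$.
For each of them and each nonzero $v$ in the fundamental chamber, the fundamental weight $\omega_k$ is a facet normal of $\conv(Wv)$ unless $v$ is parallel to $\omega_k$.
\end{remark}

\subsection{Products of groups}
\label{sec:products}

Let $X\subset[0,\infty)^r\times\R^m$ be a convex body such that $(t,z)\in X$ and $0\le t'_i\le t_i$ for all $i$ imply $(t',z)\in X$.
Let $Q_i\in\K^{d_i}$ be bodies for which $O(Q_i)$ fixes no nonzero vector, and let $\mu_{Q_i}$ be their gauges.
We define the convex body
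\begin{equation*}
X[Q_1,\dots,Q_r]:=\{(x_1,\dots,x_r,z);\ (\mu_{Q_1}(x_1),\dots,\mu_{Q_r}(x_r),z)\in X\}.
\end{equation*}
We abbreviate it to $X[\triangle]$ if $Q_i=\triangle^{d_i}$ for all $i$, and to $X[\square]$ if $Q_i=\square^{d_i}$ for all $i$.
Computations like the following one appear in \cite{SR,MR1,BF}.

\begin{lemma}
\label{lem:subst}
For fixed $X$ and $d_1,\dots,d_r$, the quotient $\VP(X[Q_1,\dots,Q_r])/\prod_i\VP(Q_i)$ does not depend on the bodies $Q_i$.
\end{lemma}

\begin{proof}
Integration over the level sets of the gauges gives
\begin{equation*}
|X[Q_1,\dots,Q_r]|=\prod_i|Q_i|\int_X\prod_id_it_i^{d_i-1}\,dt\,dz.
\end{equation*}
By symmetry the Santal\'o point has the form $(o,z_0)$, with $z_0$ interior to the projection of $X$ to $\R^m$.
Since $h_{Q_i}=\mu_{Q_i^\circ}$, the polar of $X[Q_1,\dots,Q_r]-(o,z_0)$ is $X'[Q_1^\circ,\dots,Q_r^\circ]$ for any such $z_0$, where
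\begin{equation*}
X':=\{(s,w)\in[0,\infty)^r\times\R^m;\ s\cdot t+w\cdot(z-z_0)\le1\text{ for all }(t,z)\in X\}.
\end{equation*}
It remains to apply the volume formula to $X'$ and to minimize over $z_0$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:sharp}]
Put $K^{(0)}:=K$ and $K^{(i)}:=\sigma_{P_i}K^{(i-1)}$, where at the $i$-th step all variables other than $x_i$ play the role of $z$.
Each $K^{(i)}$ is $\Gamma$-invariant, and membership in $K^{(i)}$ depends on $x_j$, $j\le i$, only through $\mu_{P_j}(x_j)$.
Choose $p_i\in\partial P_i$ and let $X$ be the set of $(t,z)$ with $t_i\ge0$ and $(t_1p_1,\dots,t_rp_r,z)\in K^{(r)}$.
Then $X$ has the property required above, and $K^{(r)}=X[P_1,\dots,P_r]$.
Theorem \ref{thm:main} and Lemma \ref{lem:subst} give
\begin{equation}
\label{eq:iterate}
\VP(K)\ge\VP(K^{(1)})\ge\dots\ge\VP(K^{(r)})
\end{equation}
and
\begin{equation*}
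\VP(K^{(r)})=\VP(X[\triangle])\prod_i\frac{\VP(P_i)}{\VP(\triangle^{d_i})}
=\VP(X[\square])\prod_i\frac{\VP(P_i)}{\VP(\square^{d_i})}.
\end{equation*}
Part (i) follows from Theorem \ref{thm:Mahler} (i) applied to $X[\triangle]$.

In part (ii), the maps $g_i$ preserve volume, so $K^{(i)}$ is invariant under
\begin{equation*}
(\id,\dots,\id,g_{i+1},\dots,g_r,-\id).
\end{equation*}
Hence $X$ is invariant under $z\mapsto-z$, and $X[\square]$ is centrally symmetric.
We apply Theorem \ref{thm:Mahler} (ii) to it.
\end{proof}

\section{Proof of the main theorems: equality conditions}
\label{sec:eq}

\subsection{The case of Theorem \ref{thm:orbit}}

Let $d\ge3$. If $K$ is a dilation of $P$ or $P^\circ$, then $|K|\,|K^\circ|=\VP(P)$. So equality holds throughout, and $K^\bullet=K^\circ$.

Conversely, let $|K|\,|K^\bullet|=\VP(P)$, so that every step of \eqref{eq:chain} is an equality.
By \eqref{eq:KS}, $K=\tilde K$ is $W$-invariant.

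The body $A=\Phi^{-1}(K\cap C)$ is a down-set.
To see this, let $x\in K$ and $x',x-x'\in C$.
For $y\in K^\circ$ take $y_0\in Wy\cap C$.
Then \eqref{eq:dominant} gives $x'\cdot y\le x'\cdot y_0\le x\cdot y_0\le1$, so $x'\in K$.

By Proposition \ref{prop:Z}, \eqref{eq:Zsimplex}, and the equality of volumes in \eqref{eq:gY}, there are $t_k>0$ such that
\begin{equation}
\label{eq:twosimplices}
K\cap C=\conv\{o,t_1\omega_1,\dots,t_d\omega_d\},\qquad
K^\bullet\cap C=\conv\{o,\omega_1/t_1,\dots,\omega_d/t_d\}.
\end{equation}
Define $v\in\R^d$ by $v\cdot\omega_k=1/t_k$ for all $k$.
The boundary of $K$ consists of $N$ simplices with vector areas $(d|K|/N)\,gv$, $g\in W$. Hence
\begin{equation*}
K^\bullet=\tfrac12\conv(Gv)+\tfrac12\conv(Gs_1v).
\end{equation*}
Half of the elements of the group $\langle s_2,\dots,s_{d-1}\rangle$ lie in $G$ and half lie in $Gs_1$.
So the average $\bar v$ of $v$ over this group belongs to $K^\bullet$.
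It is the orthogonal projection of $v$ to $\Span\{\omega_1,\omega_d\}$.
Write $\bar v=\alpha\omega_1+\beta\omega_d$ and $\gamma:=\omega_1\cdot\omega_d=\rho_d/\rho_1\in(0,1)$. Then
\begin{equation*}
\alpha+\gamma\beta=1/t_1,\qquad\gamma\alpha+\beta=1/t_d.
\end{equation*}
Lemma \ref{lem:axes} shows that $h_K(\omega_k)=t_k$.
Thus $\gamma t_1\le t_d$ and $\gamma t_d\le t_1$, which means that $\alpha,\beta\ge0$.
Now \eqref{eq:twosimplices} gives
\begin{equation*}
1\ge\alpha t_1+\beta t_d=\frac\alpha{\alpha+\gamma\beta}+\frac\beta{\gamma\alpha+\beta}.
\end{equation*}
Since $\gamma<1$, this forces $\alpha=0$ or $\beta=0$.

If $\alpha=0$, then after a dilation $t_1=\rho_1$ and $t_d=\rho_d$.
The body $K$ contains the vertices of $P$, and it lies in the half-spaces defining the facets of $P$ because $h_K(\omega_d)=\rho_d$. So $K=P$.
If $\beta=0$, then after a dilation $t_d=1/\rho_d$ and $t_1=1/\rho_1$, and likewise $K=P^\circ$.
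\qed

\medskip
Together with Theorem \ref{thm:known} (ii), this shows for every $d\ge2$ that the minimizers of $\VP$ on $\K^d(SO(P))$ are exactly the bodies of type $P$.

\subsection{The case of Theorem \ref{thm:main}}

Let $d\ge3$. The stated condition is sufficient by \eqref{eq:ratio}, and the case $m=0$ has just been settled.
Assume that $m\ge1$ and that equality holds in \eqref{eq:mainchain}.
Sections of a convex body vary continuously over the interior of its projection, so \eqref{eq:section} is an equality for every $w\in\interior\Omega^\circ$.
The body $L$ of Proposition \ref{prop:section} then satisfies $(K^\circ)_w=L^\bullet$ and $|L|\,|L^\bullet|=\VP(P)$.
By Theorem \ref{thm:orbit}, $(K^\circ)_w$ is a dilation of $Q^\circ$, where $Q=P$ or $Q=P^\circ$.

Since $\interior\Omega^\circ$ is connected and $P^\circ$ is not a dilation of $P$, the same $Q$ occurs for all $w$.
By \eqref{eq:model}, the bodies $K^\circ$ and $(\sigma_QK)^\circ$ have the same sections over $\interior\Omega^\circ$. Hence $K=\sigma_QK$.
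\qed

\subsection{The case of Theorem \ref{thm:sharp}}

We need two lemmas. The first one undoes the symmetrization, also for $d=2$.

\begin{lemma}
\label{lem:undo}
Let $d\ge2$ and $K\in\K^{d+m}(SO(P))$.
If $\sigma_PK$ is a polytope and $\VP(K)=\VP(\sigma_PK)$, then $K=\sigma_QK$ for a body $Q$ of type $P$.
\end{lemma}

\begin{proof}
The set $\Omega$ is a finite union of polytopes on each of which $f(z):=|K_z|^{1/d}$ is affine.
Let $z,z'\in\interior\Omega$ lie in one of them.
The inclusion $(K_z+K_{z'})/2\subset K_{(z+z')/2}$ forces equality in the Brunn--Minkowski inequality, so $K_z$ and $K_{z'}$ are homothetic.
Both have centroid $o$, and hence $K_z/f(z)=K_{z'}/f(z')$.
Thus $K_z/f(z)$ is locally constant on $\interior\Omega$, and so it equals a single body $Q$.
This gives $K=\sigma_QK$.
By \eqref{eq:ratio} we have $\VP(Q)=\VP(P)$, so $Q$ is of type $P$.
\end{proof}

\begin{lemma}
\label{lem:Hanner}
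Let $H\subset\R^{d_1}\oplus\dots\oplus\R^{d_r}\oplus\R^m$ be a Hanner polytope invariant under $\Gamma':=O(\square^{d_1})\times\dots\times O(\square^{d_r})$.
Then $H$ is a Hanner sum of the bodies $H\cap\R^{d_i}$ and of $m$ segments in $\R^m$ centered at $o$.
\end{lemma}

\begin{proof}
We use induction on the dimension $n$. The case $r=0$ is trivial, so let $r\ge1$.
Both the hypothesis and the conclusion are preserved by polarity.
We may therefore assume that the last operation in the construction of $H$ is a convex hull.

Consider the decompositions $\R^n=E_1\oplus\dots\oplus E_q$ into nonzero subspaces such that every vertex of $H$ lies in some $E_j$.
Since the vertices span $\R^n$, the nonzero intersections of the members of two such decompositions form another one.
So there is a unique finest decomposition. It has $q\ge2$, and $\Gamma'$ permutes its members.

Suppose that this action is not transitive.
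Then $H=\conv((H\cap E')\cup(H\cap E''))$ for two complementary nonzero invariant subspaces $E'$, $E''$.
Each of them is a sum of some of the $\R^{d_i}$ and a subspace of $\R^m$, because the $\R^{d_i}$ are pairwise inequivalent nontrivial irreducible representations.
For centrally symmetric bodies $B$, the quantity $(\dim B)!\,\VP(B)$ is multiplicative under Hanner sums.
By Theorem \ref{thm:Mahler} (ii), $H\cap E'$ and $H\cap E''$ are thus Hanner polytopes, and the induction hypothesis applies to them.

Suppose that the action is transitive.
As $\Gamma'$ is generated by reflections, some reflection $s$ maps $E_1$ to another $E_j$.
The map $s-\id$ has rank one and is injective on $E_1$, so all the $E_j$ are lines.
The vertex set of $H$ is therefore $\Gamma'v\cup(-\Gamma'v)$ for a single point $v=(v_1,\dots,v_r,z)$.
Since $-\id\in O(\square^{d_i})$, this set is the product of the orbits $O(\square^{d_i})v_i$ and of $\{\pm z\}$.
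So $H$ is the product of their convex hulls, which has the required form.
\end{proof}

\begin{proof}[Proof of the equality conditions in Theorem \ref{thm:sharp}]
Let $\lambda_j(z)$ be the barycentric coordinates with respect to $z_1,\dots,z_{m+1}$.
The body \eqref{eq:join} is $X[Q_1,\dots,Q_r]$ for
\begin{equation}
\label{eq:Xjoin}
X=\{(t,z);\ z\in\conv\{z_1,\dots,z_{m+1}\},\ 0\le t_i\le a_i\lambda_i(z)\text{ for }1\le i\le r\}
\end{equation}
with all $a_i=1$, and then $X[\triangle]$ is a simplex.
The gauge of a Hanner sum is obtained from the gauges of its parts by taking maxima and sums.
So a Hanner sum as in part (ii) is $X[Q_1,\dots,Q_r]$ for an $X$ such that $X[\square]$ is a Hanner polytope.
In both cases Lemma \ref{lem:subst} shows that equality holds.

Conversely, assume equality, and let $X$ be the body constructed from $K$ in Section \ref{sec:products}.
All the terms of \eqref{eq:iterate} are equal. We first determine $X$.

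In part (i), $X[\triangle]$ is a simplex by Theorem \ref{thm:Mahler} (i).
Its vertices are affinely independent and are permuted by $\prod_iO(\triangle^{d_i})$.
No vertex has two nonzero components $x_i$, $x_j$, since its orbit would contain the four vertices of a parallelogram.
By irreducibility, the orbit of a vertex with $x_i\ne o$ affinely spans a translate $\R^{d_i}+z_i$ with $z_i\in\R^m$, and so it has $d_i+1$ elements.
For each $i$ there is at least one such orbit because the simplex has dimension $n$, and at most one by affine independence.

There remain $m+1-r$ vertices $z_{r+1},\dots,z_{m+1}$, and they lie in $\R^m$.
The points $z_1,\dots,z_{m+1}$ affinely span $\R^m$, so they are affinely independent.
For $i\le r$, the section of $X[\triangle]$ over $z_i$ is the convex hull of the $i$-th orbit, and by the definition of $X[\triangle]$ it is a dilation $a_i\triangle^{d_i}$.
Hence $X$ has the form \eqref{eq:Xjoin}.

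In part (ii), $X[\square]$ is a Hanner polytope by Theorem \ref{thm:Mahler} (ii).
By Lemma \ref{lem:Hanner} it is a Hanner sum of the cubes $X[\square]\cap\R^{d_i}=a_i\square^{d_i}$ and of $m$ segments in $\R^m$.
Comparing gauges, we see that for any $Q_i$ the body $X[Q_1,\dots,Q_r]$ is the Hanner sum, formed in the same way, of the $a_iQ_i$ and the same segments.

In both parts, $X[Q_1,\dots,Q_r]$ is thus a polytope of the asserted form whenever each $Q_i$ is of type $P_i$.
We now apply Lemma \ref{lem:undo} for $i=r,r-1,\dots,1$, normalizing $|Q_i|=|P_i|$ at each step. This gives
\begin{equation*}
K^{(i-1)}=X[P_1,\dots,P_{i-1},Q_i,\dots,Q_r]
\end{equation*}
with $Q_i$ of type $P_i$. The case $i=1$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BF}
F.~Barthe and M.~Fradelizi, \emph{The volume product of convex bodies with many hyperplane symmetries}, Amer. J. Math. \textbf{135} (2013), 311--347.

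\bibitem{BMMR}
K.~J.~B\"or\"oczky, E.~Makai, Jr., M.~Meyer, and S.~Reisner, \emph{On the volume product of planar polar convex bodies---lower estimates with stability}, Studia Sci. Math. Hungar. \textbf{50} (2013), 159--198.

\bibitem{CLXX}
S.~Chen, Y.~Li, D.~Xi, and Z.-F.~Xu, \emph{The Mahler conjecture in three dimensions}, arXiv:2605.09334.

\bibitem{Cox}
H.~S.~M.~Coxeter, \emph{Regular polytopes}, 3rd ed., Dover, 1973.

\bibitem{Hum}
J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{IS1}
H.~Iriyeh and M.~Shibata, \emph{Symmetric Mahler's conjecture for the volume product in the $3$-dimensional case}, Duke Math. J. \textbf{169} (2020), 1077--1134.

\bibitem{IS2}
H.~Iriyeh and M.~Shibata, \emph{Minimal volume product of three dimensional convex bodies with various discrete symmetries}, arXiv:2007.08736.

\bibitem{IS3}
H.~Iriyeh and M.~Shibata, \emph{Minimal volume product of convex bodies with certain discrete symmetries and its applications}, arXiv:2203.13990.

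\bibitem{IS4}
H.~Iriyeh and M.~Shibata, \emph{Minimal volume product of three dimensional convex bodies invariant under certain groups of order four}, arXiv:2409.16785.

\bibitem{Me}
M.~Meyer, \emph{Une caract\'erisation volumique de certains espaces norm\'es de dimension finie}, Israel J. Math. \textbf{55} (1986), 317--326.

\bibitem{MP}
M.~Meyer and A.~Pajor, \emph{On the Blaschke--Santal\'o inequality}, Arch. Math. (Basel) \textbf{55} (1990), 82--93.

\bibitem{MR1}
M.~Meyer and S.~Reisner, \emph{Inequalities involving integrals of polar-conjugate concave functions}, Monatsh. Math. \textbf{125} (1998), 219--227.

\bibitem{MR2}
M.~Meyer and S.~Reisner, \emph{Shadow systems and volumes of polar convex bodies}, Mathematika \textbf{53} (2006), 129--148.

\bibitem{OA1}
OpenAI, \emph{The Mahler conjecture for general convex bodies}, preprint, September 22, 2026, \texttt{github.com/openai/math}.

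\bibitem{OA2}
OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint, September 22, 2026, \texttt{github.com/openai/math}.

\bibitem{Re}
S.~Reisner, \emph{Minimal volume-product in Banach spaces with a $1$-unconditional basis}, J. London Math. Soc. (2) \textbf{36} (1987), 126--136.

\bibitem{SR}
J.~Saint-Raymond, \emph{Sur le volume des corps convexes sym\'etriques}, S\'eminaire d'Initiation \`a l'Analyse, 1980/1981, Univ. Paris VI, 1981.

\bibitem{Sc}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd expanded ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
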